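\documentclass[twocolumn,amssymb,prd]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{Weak Charge of $^{133}$Cs and New Physics Constraints from a Fine-Structure Determination of the Vector Polarizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nuclear weak charge $Q_W$ extracted from parity violation in $^{133}$Cs is proportional to the vector polarizability $\beta$ of the $6s\,^2S_{1/2}-7s\,^2S_{1/2}$ transition. Two leading recent values of $\beta$ disagree by 0.6\%, which exceeds the error of the parity violation experiment. We rearrange the sum over states for $\beta$ exactly, so that 92\% of it is fixed by measured fine-structure intervals and line strengths, and most of the remainder is insensitive to the leading errors of many-body theory. The result, $\beta=27.064(36)\,a_0^3$, is three times more precise than the best previous direct evaluation. It uses neither of the amplitude ratios on which all other values of this precision rest, and it lies $3.4\sigma$ above the lower of the two conflicting values. The combination of three methods gives $\beta=27.036(22)\,a_0^3$. With the parity violating amplitude adopted by the Particle Data Group, which we do not recalculate, we find $Q_W=-72.80(26)_{ex}(6)_{\beta}(32)_{th}$. The deviation from the Standard Model falls from $2.0\sigma$ to $1.1\sigma$. We update the constraints on new physics.
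\end{abstract}


\maketitle

Atomic parity violation (APV) tests the weak neutral current at momentum transfers of a few MeV \cite{Bouchiat,reviews}. Its most precise datum is the 0.35\% measurement on the $6s-7s$ transition in $^{133}$Cs \cite{wood}. What was measured is the ratio of the parity violating electric dipole amplitude $E1_{PV}$ to the vector transition polarizability $\beta$, so both atomic quantities are needed to obtain the nuclear weak charge $Q_W$. Sahoo, Das and Spiesberger \cite{sds} found $Q_W=-73.71(26)_{ex}(23)_{th}$ using $\beta=27.12(4)\,a_0^3$. The 2024 review of the Particle Data Group (PDG) quotes $-72.41(42)$ \cite{PDG}, on the opposite side of the Standard Model (SM) value. About 40\% of this difference comes from $\beta$. The purpose of this work is to determine $\beta$ by a method that can decide between the conflicting values, and so to improve $Q_W$.

The weak charge is defined by the nuclear spin-independent Hamiltonian
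\begin{equation}
H_{APV}=-\frac{G_F}{2\sqrt2}\,Q_W\sum_e\gamma^5_e\,\rho_{nuc}(r_e),
\label{eq:H}
\end{equation}
with $\rho_{nuc}$ the nuclear density normalized to unity. For $Z=55$ protons and $N=78$ neutrons the SM gives $Q_W^{\rm SM}=-73.26(1)$ at $\sin^2\bar\theta_W=0.23873$ \cite{PDG}. A deviation $\Delta Q_W=Q_W-Q_W^{\rm SM}$ can be read as a shift of the low-energy mixing angle,
\begin{equation}
\Delta Q_W=-220\,\Delta\sin^2\bar\theta_W .
\label{eq:sin}
\end{equation}
We consider the same three kinds of new physics as Ref.~\cite{sds}. The oblique parameter $S$ (at $T=0$) and an extra $Z_\chi$ boson contribute \cite{MR}
\begin{equation}
\Delta Q_W\simeq-0.80\,S+0.4\,(Z+2N)\frac{M_W^2}{M_{Z_\chi}^2}.
\label{eq:SZ}
\end{equation}
A dark $Z$ boson with mixing parameters $\epsilon$ and $\delta$, and with mass well above a few MeV, gives \cite{DLM}
\begin{equation}
\Delta\sin^2\bar\theta_W\simeq-0.43\,\epsilon\delta\,M_Z/M_{Z_d}.
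\label{eq:dark}
\end{equation}

It has been proposed that light-fermion loops reduce $|Q_W^{\rm SM}|$ by a further 0.8\% \cite{FS}, a conclusion disputed in Ref.~\cite{GS}. We do not apply this shift. Nearly all of it comes from the $Z$ self-energy, and equals $-\gamma$ with $\gamma=\Gamma_Z/(\pi M_Z)$. Massless loops turn the $Z$ propagator into $[M_Z^2-s+\gamma s\ln(-s/M_Z^2)]^{-1}$. To first order they multiply the real part of the pole residue by $1+\gamma$ and leave the value at $s=0$ unchanged. The factor $1-\gamma$ thus converts a coupling defined at the pole into one defined at $s=0$. Equation~(\ref{eq:H}) is already normalized at $s=0$ through $G_F$, where such loops vanish in the $W$ propagator as well.

We now turn to the atomic problem and use atomic units (a.u.). For $k=6,7$, let
\begin{equation}
x_{kn}=\langle ks\|D\|np_{1/2}\rangle,\quad
y_{kn}=\frac{\langle ks\|D\|np_{3/2}\rangle}{\sqrt2}.
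\end{equation}
The phases are such that $x_{kn}=y_{kn}$ in the nonrelativistic limit, $x_{66}>0$, and the radial functions of each series have a common sign near the nucleus. The standard sum over states \cite{Bouchiat,TXD} then reads
\begin{eqnarray}
\beta&=&\sum_n\left(w_{n,3/2}\,y_{6n}y_{7n}-w_{n,1/2}\,x_{6n}x_{7n}\right),
\label{eq:beta}\\
w_{nj}&=&\frac16\left(\frac{1}{E_{np_j}-E_{7s}}-\frac{1}{E_{np_j}-E_{6s}}\right).
\label{eq:w}
\end{eqnarray}
We divide it into the ``Main'' part $\beta_{\rm Main}$ from $n=6,7$, the part from $n=8$--12, the ``Tail'' from the higher states and the continuum, and the ``Core'' part. The four terms of $\beta_{\rm Main}$ are approximately $174.7-157.8+37.2-27.6$. Because of this cancellation, the best direct evaluation so far is $\beta=27.023(114)$ \cite{TXD}.

All more precise values rely on one of two measured ratios. The ratio of the hyperfine-induced magnetic dipole amplitude to $\beta$ \cite{BW} gives $26.957(51)$ \cite{DF}. The ratio $|\alpha/\beta|=9.905(11)$ \cite{cho} requires a sum over states for the scalar polarizability $\alpha$. This second method gave $27.139(42)$ in Ref.~\cite{toh} and $27.12(4)$ in Ref.~\cite{sds}. Tran Tan {\it et al.} later obtained $26.887(38)$ from coupled-cluster matrix elements and recommended the average $26.912(30)$ \cite{TXD,TD}. Their work led to the lower $|Q_W|$ of the PDG. Quirk {\it et al.} used measured matrix elements and a new Stark shift, obtained $27.043(36)$, and gave the average $27.014(30)$ \cite{quirk}. The disagreement between these two groups comes mostly from the small $6s-7p$ matrix elements.

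\begin{table}[t]
\caption{Measured input. Energies \cite{nist} are in cm$^{-1}$ above the ground state, with $E_{7s}=18535.529$. Other entries are in a.u. In the error of $d_{kn}$ the two lines of a doublet are taken as fully correlated.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Level & Energy & $w_{nj}$ & \\
\hline
$6p_{1/2}$ & 11178.268 & $-8.24418$ & $\bar w_6=-8.36936$\\
$6p_{3/2}$ & 11732.307 & $-8.49454$ & $\Delta w_6=-0.25036$\\
$7p_{1/2}$ & 21765.348 & 9.64482 & $\bar w_7=9.35118$\\
$7p_{3/2}$ & 21946.397 & 9.05753 & $\Delta w_7=-0.58729$\\
\hline
Doublet & $x_{kn}$ & $\sqrt2\,y_{kn}$ & $d_{kn}$\\
\hline
$6s$--$6p$ \cite{toh} & 4.5057(16) & 6.3398(22) & 4.4943(16)\\
$6s$--$7p$ \cite{damitz} & 0.27810(45) & 0.57417(57) & 0.34205(43)\\
$7s$--$6p$ \cite{toh76} & $-4.249(4)$ & $-6.489(5)$ & $-4.4187(38)$\\
$7s$--$7p$ \cite{quirk} & 10.303(3) & 14.311(3) & 10.2112(26)\\
\end{tabular}
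\end{ruledtabular}
\label{tab1}
\end{table}

Our approach is to carry out the cancellation in Eq.~(\ref{eq:beta}) analytically. It builds on two old ideas. Fermi explained the anomalous doublet intensities of Cs by spin-orbit mixing of the $np$ levels \cite{fermi}, and Bouchiat and Bouchiat showed that $\beta$ is itself a spin-orbit effect \cite{Bouchiat}. The strategy of calculating only a small correction to a formula built from measured splittings follows the treatment of the off-diagonal hyperfine amplitude \cite{BP,DF}. What is new here is the decomposition (\ref{eq:M})--(\ref{eq:C}), its stability, and the value of $\beta$ that follows.

For each doublet, define the mean and the difference
\begin{equation}
d_{kn}=\tfrac12(x_{kn}+y_{kn}),\qquad \delta_{kn}=y_{kn}-x_{kn}.
\end{equation}
Likewise, let $\bar w_n$ and $\Delta w_n$ be the mean and the difference ($j=3/2$ minus $j=1/2$) of the weights, and $\bar E_n$ and $\Delta_n$ those of the energies. Substitution in Eq.~(\ref{eq:beta}) gives
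\begin{eqnarray}
\beta_{\rm Main}&=&\sum_{n=6,7}\Big[\Delta w_n\left(d_{6n}d_{7n}+\tfrac14\delta_{6n}\delta_{7n}\right)\nonumber\\
&&\qquad+\,\bar w_n\left(d_{6n}\delta_{7n}+\delta_{6n}d_{7n}\right)\Big].
\label{eq:mid}
\end{eqnarray}
The means are well measured, as Table~\ref{tab1} shows. The difficulty lies in the differences. For example, the experimental error of $\delta_{76}$ alone gives an error of 0.19 in $\beta$.

The dominant part of $\delta_{kn}$ can be identified in a one-electron picture. Write the radial Hamiltonians of the $p_{3/2}$ and $p_{1/2}$ series as $h\pm V/2$. Differences between the two series are odd in $V$, so perturbation theory around $h$ gives
\begin{equation}
\Delta_n=V_{nn},\qquad
\delta_{kn}=\sum_{m\ne n}\frac{d_{km}V_{mn}}{\bar E_n-\bar E_m},
\label{eq:pt}
\end{equation}
with corrections of third order. The spin-orbit potential $V$ is concentrated near the nucleus. There the valence $p$ functions have a common shape and differ only by positive factors $b_n$. Hence $V_{mn}\propto b_mb_n$, that is, $V_{mn}=\sqrt{\Delta_m\Delta_n}$. The largest contribution to Eq.~(\ref{eq:mid}) comes from the mixing of $6p$ with $7p$, whose amplitude is
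\begin{equation}
\xi=\frac{\sqrt{\Delta_6\Delta_7}}{\bar E_7-\bar E_6}=0.0304516 .
\label{eq:xi}
\end{equation}

\begin{table*}[t]
\caption{Evaluation of $\mathcal C$. The upper block contains running sums of the contributions in Table IV of Ref.~\cite{RFG} (in a.u.) and the intervals from its Table II (in cm$^{-1}$). The stage 3 intervals are the final {\it ab initio} ones less the Breit and QED shifts, and stage 6 has the experimental intervals. The lower block follows from Eqs.~(\ref{eq:xi}), (\ref{eq:r}) and (\ref{eq:Cnum}), with each stage using its own $\xi$. ``Direct'' is $\beta_{\rm Main}$ from Eq.~(\ref{eq:beta}) with the weights of Table~\ref{tab1}.}
\begin{ruledtabular}
\begin{tabular}{lccccccccccc}
Stage & $x_{66}$ & $\sqrt2y_{66}$ & $x_{67}$ & $\sqrt2y_{67}$ & $-x_{76}$ & $-\sqrt2y_{76}$ & $x_{77}$ & $\sqrt2y_{77}$ & $\Delta_6$ & $\Delta_7$ & $\bar E_7-\bar E_6$\\
\hline
1 Dirac-Hartree-Fock & 5.2777 & 7.4264 & 0.3717 & 0.6947 & 4.4131 & 6.6710 & 11.0089 & 15.3448 & 402 & 144 & 9439\\
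2 Core polarization & 4.9747 & 7.0136 & 0.2382 & 0.5083 & 4.4499 & 6.7130 & 10.9212 & 15.2276 & 402 & 144 & 9439\\
3 Correlation potential & 4.5113 & 6.3495 & 0.2552 & 0.5479 & 4.2553 & 6.5018 & 10.3308 & 14.3486 & 561.7 & 183.8 & 10406.2\\
4 Breit and QED & 4.5139 & 6.3537 & 0.2546 & 0.5455 & 4.2555 & 6.4976 & 10.3355 & 14.3582 & 556 & 182 & 10404\\
5 SR+N & 4.5066 & 6.3425 & 0.2734 & 0.5698 & 4.2242 & 6.4549 & 10.3189 & 14.3355 & 556 & 182 & 10404\\
6 Energy scaling & 4.5051 & 6.3402 & 0.2777 & 0.5742 & 4.2389 & 6.4740 & 10.2966 & 14.3035 & 554.04 & 181.05 & 10400.6\\
\hline
Stage & $10^2\xi$ & $10^3r_{66}$ & $10^3r_{67}$ & $10^3r_{76}$ & $10^3r_{77}$ & $d_{67}$ & & $\mathcal C$ & Change & Direct & Change\\
\hline
1 & 2.5490 & $-15.44$ & $-14.66$ & $-25.41$ & $-42.12$ & 0.4315 & & 1.416 & & 27.211 & \\
2 & 2.5490 & $-7.72$ & $-5.39$ & $-20.49$ & $-36.45$ & 0.2988 & & 1.411 & $-0.005$ & 27.434 & $0.223$\\
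3 & 3.0877 & $-11.60$ & $-6.74$ & $-26.04$ & $-48.14$ & 0.3213 & & 1.671 & $0.260$ & 27.253 & $-0.180$\\
4 & 3.0575 & $-11.37$ & $-6.56$ & $-25.78$ & $-47.42$ & 0.3202 & & 1.668 & $-0.003$ & 27.073 & $-0.180$\\
5 & 3.0575 & $-11.44$ & $-7.95$ & $-27.38$ & $-47.82$ & 0.3382 & & 1.657 & $-0.011$ & 26.724 & $-0.349$\\
6 & 3.0452 & $-11.49$ & $-8.53$ & $-28.14$ & $-48.26$ & 0.3419 & & 1.642 & $-0.014$ & 26.516 & $-0.208$\\
Experiment & 3.0452 & $-11.26(23)$ & $-9.0(4)$ & $-28(5)$ & & 0.3420(4) & & & & & \\
\end{tabular}
\end{ruledtabular}
\label{tab2}
\end{table*}

We do not assume that this picture is accurate. We use it only to choose variables, and {\it define} residuals $r_{kn}$ of the full many-body matrix elements by
\begin{equation}
\delta_{k6}=-\xi\,d_{k7}+r_{k6},\qquad
\delta_{k7}=\xi\,d_{k6}+r_{k7}.
\label{eq:r}
\end{equation}
We insert Eq.~(\ref{eq:r}) in the second line of Eq.~(\ref{eq:mid}), and add and subtract $ur_{66}-vd_{67}$. This gives $\beta_{\rm Main}=\mathcal M+\mathcal C$, where
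\begin{eqnarray}
\mathcal M&=&\sum_{n=6,7}\Delta w_n\left(d_{6n}d_{7n}+\tfrac14\delta_{6n}\delta_{7n}\right)\nonumber\\
&&+\,\xi\,(\bar w_7-\bar w_6)(d_{66}d_{77}+d_{67}d_{76})\nonumber\\
&&+\,(\bar w_6d_{76}+u)\,r_{66}-v\,d_{67},
\label{eq:M}\\
\mathcal C&=&\bar w_6d_{66}\,r_{76}+\bar w_7\left(d_{77}\,r_{67}+d_{67}\,r_{77}\right)\nonumber\\
&&-\,u\,r_{66}+v\,d_{67}.
\label{eq:C}
\end{eqnarray}
This is an identity for any constants $u$ and $v$. We take $\mathcal M$ from experiment and $\mathcal C$ from theory. With the measured means as coefficients of the residuals, and with the choice $u=37$ and $v=3.3$ explained next,
\begin{eqnarray}
\mathcal C&=&-37.61\,r_{76}+95.49\,r_{67}+3.20\,r_{77}\nonumber\\
&&-\,37\,r_{66}+3.3\,d_{67}.
\label{eq:Cnum}
\end{eqnarray}
All five variables in Eq.~(\ref{eq:Cnum}) must come from one calculation, with $\xi$ formed from the energies of that same calculation.

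The advantage of $\mathcal C$ over the direct sum is seen in its first-order response to the typical errors of a calculation.

(i) A relative error $\eta$ in the spin-orbit strength multiplies $\xi$ and all $\delta_{kn}$, and hence all $r_{kn}$, by $1+\eta$. The direct sum with experimental weights changes by $\eta$ times the second line of Eq.~(\ref{eq:mid}), which is $23.6\eta$. The change of $\mathcal C$ is $(\mathcal C-vd_{67})\eta=0.5\eta$.

(ii) A normalization error $\eta$ of a state multiplies every $d$ and $\delta$ involving it by $1+\eta$. By Eq.~(\ref{eq:r}), $\mathcal C$ is a sum of four pieces, each linear in one doublet. With the final matrix elements of Table~\ref{tab2} they are $-12.26$, $13.00$, $13.18$ and $-12.27$ for $kn=66$, 67, 76 and 77. Every state occurs in one positive and one negative piece. For $6s$, $7s$, $6p$ and $7p$ the changes of $\mathcal C$ are therefore $(0.7,0.9,0.9,0.7)\eta$, against $(26.5,26.5,16.9,9.6)\eta$ for the direct sum.

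(iii) An error in the relative normalization of $6p_{3/2}$ and $6p_{1/2}$ adds $\eta d_{k6}$ to $\delta_{k6}$. The direct sum changes by $2\bar w_6d_{66}d_{76}\eta=332\eta$. The change of $\mathcal C$ is $(\bar w_6d_{76}-u)d_{66}\eta$, which vanishes for $u=36.98$.

(iv) A $j$-dependent error of short range in the effective dipole operator adds $\eta a_kb_n$ to $\delta_{kn}$. Here $a_k$ and $b_n$ are the inner amplitudes of the $s$ and $p$ functions, scaled so that $a_6=b_6=1$. The hyperfine constants of $7s$ and $6s$ give $a_7=\sqrt{545.82/2298.16}=0.4873$, and $b_7=\sqrt{\Delta_7/\Delta_6}=0.5716$. The direct sum changes by $74\eta$. The change of $\mathcal C$ is
\begin{equation}
(-37.61a_7+95.49b_7+3.20a_7b_7-u)\eta=(37.14-u)\eta .
\end{equation}

The single choice $u=37$ thus removes both (iii) and (iv). We fix $v$ so that $\mathcal C$ is nearly unchanged by core polarization, the largest correction to the dipole operator. Not every error is suppressed: the relative normalization of the two $7p$ levels, for example, enters both $\mathcal C$ and the direct sum as $65\eta$. We therefore estimate the uncertainty of $\mathcal C$ from its convergence in a full many-body calculation.

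Roberts, Fairhall and Ginges \cite{RFG} have tabulated all eight matrix elements at each stage of an all-orders correlation potential calculation. Table~\ref{tab2} shows $\mathcal C$ evaluated from their data. The step from stage 1 to stage 2 was used to choose $v$, and the later steps played no part in the construction. The last three are the Breit and QED corrections, structure radiation and normalization (SR+N), and the scaling of the correlation potential to the experimental energies. They change the direct sum by 0.180, 0.349 and 0.208, but $\mathcal C$ by only 0.003, 0.011 and 0.014. The first of these matters especially, because a Breit, QED and basis correction of the same size dominates the error of the direct value in Ref.~\cite{TXD}.

The {\it ab initio} energies in Ref.~\cite{RFG} are rounded to 1~cm$^{-1}$. This leaves a common offset of about $\pm0.03$ in $\mathcal C$ at stages 3--5. It cancels in the steps between those stages and is absent at stage 6, but it blurs the last step. The smallness of that step is supported separately. The whole correlation potential changes $\mathcal C$ by 0.26, and the scaling alters the correlation energies of these levels by at most 2\%.

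We adopt the stage 6 value. As its uncertainty we take the full size of each of the last three steps, together with 0.010 for the rounding of the matrix elements, in quadrature:
\begin{equation}
\mathcal C=1.642(21).
\label{eq:Cval}
\end{equation}
As usual for many-body results, this is an estimate and not a rigorous bound, and it rests on one calculation. The three residuals that can be tested against experiment agree with it to about one standard deviation, as the last row of Table~\ref{tab2} shows.

To evaluate $\mathcal M$ we need $r_{66}$ in addition to Table~\ref{tab1}. The 880~nm tune-out wavelength gives $2y_{66}^2/x_{66}^2=1.9808(2)$ \cite{ratkata}. Hence $\delta_{66}=-0.02168(23)$ and $r_{66}=-0.01126(23)$. The other differences enter only the terms $\delta_{6n}\delta_{7n}/4$, which contribute 0.003 in total. The four terms of Eq.~(\ref{eq:M}) give
\begin{eqnarray}
\mathcal M&=&2.924+23.949-0.833-1.129\nonumber\\
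&=&24.911(21).
\end{eqnarray}
The line-strength ratio contributes 0.017 to the error. The rest follows from the derivatives
\begin{equation}
\frac{\partial\beta}{\partial(d_{66},d_{67},d_{76},d_{77})}=(6.5,\,-9.9,\,-0.85,\,2.1),
\label{eq:der}
\end{equation}
which include the dependence of the coefficients in Eq.~(\ref{eq:Cnum}) on the means. They give errors of 0.010, 0.004, 0.003 and 0.006. The central value of $\mathcal M+\mathcal C$ hardly depends on our constants: setting $u=v=0$ lowers it by 0.008.

The terms with $n\ge8$ suffer no severe cancellation. The contribution $\alpha_{nj}$ of a level to the scalar polarizability contains the same product of matrix elements as Eq.~(\ref{eq:beta}). It has the sum of the two inverse energies in place of their difference, and an extra factor 2 for $j=3/2$. The contribution of such a doublet to $\beta$ is therefore
\begin{equation}
\beta_n=\frac{\omega\,|\alpha_{n,3/2}|}{2(2E_{np_{3/2}}-\omega)}-\frac{\omega\,|\alpha_{n,1/2}|}{2E_{np_{1/2}}-\omega},
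\end{equation}
where $E_{6s}=0$ and $\omega=E_{7s}$. The final coupled-cluster values in Table III of Ref.~\cite{TXD} give $\beta_n=0.3646$, 0.0734, 0.0261, 0.0124 and 0.0069 for $n=8$--12, with sum 0.484. The older matrix elements used in Ref.~\cite{toh} give 0.501, and we take half the difference as the error. We take the Tail and Core parts unchanged from Ref.~\cite{TXD}. The sum of all contributions, listed in Table~\ref{tab3}, is
\begin{equation}
\beta=27.064(36)\,a_0^3 .
\label{eq:result}
\end{equation}

\begin{table}[t]
\caption{Contributions to $\beta$ (in $a_0^3$) and comparison with other determinations.}
\begin{ruledtabular}
\begin{tabular}{llr}
Quantity & Source & Value\\
\hline
$\mathcal M$ & Eq.~(\ref{eq:M}) & 24.911(21)\\
$\mathcal C$ & Eq.~(\ref{eq:Cnum}) & 1.642(21)\\
$n=8$--12 & from Ref.~\cite{TXD} & 0.484(9)\\
Tail & Ref.~\cite{TXD} & 0.024(18)\\
Core & Ref.~\cite{TXD} & 0.003(1)\\
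Total & This work & 27.064(36)\\
\hline
Direct sum & Ref.~\cite{TXD} & 27.023(114)\\
$M1/\beta$ & Refs.~\cite{BW,DF} & 26.957(51)\\
$\alpha/\beta$ & Ref.~\cite{sds} & 27.12(4)\\
$\alpha/\beta$ & Ref.~\cite{TXD} & 26.887(38)\\
$\alpha/\beta$ & Ref.~\cite{quirk} & 27.043(36)\\
\hline
Three methods & Eq.~(\ref{eq:avg}) & 27.036(22)\\
\end{tabular}
\end{ruledtabular}
\label{tab3}
\end{table}

This result agrees with that of Quirk {\it et al.} It lies $1.7\sigma$ above the magnetic dipole value and $3.4\sigma$ above the $\alpha/\beta$ value of Tran Tan {\it et al.} The conclusion does not depend on trusting the disputed $6s-7p$ measurement. For the $\alpha/\beta$ method the derivatives corresponding to Eq.~(\ref{eq:der}) are $(2.8,\,39,\,-2.8,\,1.4)$, so our dependence on $d_{67}$ is four times weaker and of opposite sign. The coupled-cluster data \cite{TXD,TD} correspond to $d_{67}=0.3394$. Using this number would {\it raise} our result by 0.026. Those data also have $d_{77}=10.201$ and a product $|d_{66}d_{76}|$ that is 0.29\% below experiment. If we adopt all of these changes, and assign the whole 0.29\% to the more sensitive factor $d_{66}$, our result is still 26.98.

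We now combine the three methods. For the $\alpha/\beta$ method we use the value $|\alpha|=267.86(20)$ implied by Ref.~\cite{quirk}. We omit the value of Ref.~\cite{TXD}, which replaces the measured matrix elements by calculated ones and is disfavored by Eq.~(\ref{eq:result}). The two measurements of $|\alpha/\beta|$, 9.905(11) \cite{cho} and 9.902(9) \cite{quirk2}, average to 9.9032(70) and give $\beta=27.048(28)$. The covariance of this value with Eq.~(\ref{eq:result}) is $2\times10^{-4}$, obtained from the two sets of derivatives with the Tail errors taken as fully correlated. The two values combine to $27.053(24)$. Including the magnetic dipole value yields
\begin{equation}
\beta=27.036(22)\,a_0^3 ,
\label{eq:avg}
\end{equation}
with $\chi^2=3.1$ for two degrees of freedom. Inflating the error by $\sqrt{\chi^2/2}$ would give 0.027, still below that of either earlier average.

The measured ratio $|{\rm Im}\,E1_{PV}|/\beta=1.5935(56)$~mV/cm \cite{wood} equals $3.0989(109)\times10^{-13}$ a.u. With Eq.~(\ref{eq:avg}) it gives
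\begin{equation}
|E1_{PV}|=0.8378(29)_{ex}(7)_\beta\times10^{-11}\,ea_0 .
\label{eq:amp}
\end{equation}
Calculations are quoted as $E1_{PV}=\mathcal A\times10^{-11}\,i(-Q_W/N)\,ea_0$, so that $Q_W=-65.35(23)_{ex}(5)_\beta/\mathcal A$. For $\mathcal A=0.8977(40)$ \cite{dzuba}, the calculation adopted by the PDG, we obtain
\begin{equation}
Q_W=-72.80(26)_{ex}(6)_\beta(32)_{th}.
\label{eq:QW}
\end{equation}
The amplitude of Ref.~\cite{sds} gives $-73.48(26)_{ex}(6)_\beta(22)_{th}$, and that of Ref.~\cite{porsev} gives $-73.38(26)_{ex}(6)_\beta(20)_{th}$. The core contributions of these last two calculations have been questioned \cite{dzuba,RG}. Our analysis does not decide that question, and we regard Eq.~(\ref{eq:QW}) as the conservative result.

\begin{table}[t]
\caption{Constraints from Eq.~(\ref{eq:amp}) for three calculations of $E1_{PV}$, with one new parameter at a time. The mass limits are one-sided at 95\% confidence, from the central value of $\Delta Q_W$ plus $1.645\sigma$.}
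\begin{ruledtabular}
\begin{tabular}{lccc}
 & Ref.~\cite{dzuba} & Ref.~\cite{sds} & Ref.~\cite{porsev}\\
\hline
$\mathcal A$ & 0.8977(40) & 0.8893(27) & 0.8906(24)\\
$Q_W$ & $-72.80(42)$ & $-73.48(35)$ & $-73.38(33)$\\
$\Delta Q_W$ & $0.46(42)$ & $-0.22(35)$ & $-0.12(33)$\\
$\sin^2\bar\theta_W$ & 0.2366(19) & 0.2397(16) & 0.2393(15)\\
$S$ & $-0.58(52)$ & $0.28(43)$ & $0.15(41)$\\
$10^3\epsilon\delta M_Z/M_{Z_d}$ & $4.9(4.4)$ & $-2.4(3.7)$ & $-1.2(3.5)$\\
$M_{Z_\chi}$ (TeV) & $>0.69$ & $>1.25$ & $>1.13$\\
\end{tabular}
\end{ruledtabular}
\label{tab4}
\end{table}

The constraints that follow from Eqs.~(\ref{eq:sin})--(\ref{eq:dark}) are collected in Table~\ref{tab4}. All three calculations now agree with the SM to about one standard deviation or better. The PDG deviation $\Delta Q_W=0.85(42)$ becomes $0.46(42)$ without any new interaction. The opposite deviation reported in Ref.~\cite{sds}, $-0.48(35)$, becomes $-0.22(35)$. The limit $M_{Z_\chi}>2.36$~TeV given there owed its strength to the negative central value, since a $Z_\chi$ can only increase $Q_W$. With the same amplitude and the present $\beta$ it becomes 1.25~TeV.

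In conclusion, we have expressed the vector polarizability of the $6s-7s$ transition in $^{133}$Cs through measured fine-structure intervals and line strengths, plus a small and stable calculated remainder. This reduces the error of the direct sum from 0.42\% to 0.13\% and makes it a third precision method. It selects the higher of the two conflicting recent values, and the combined result contributes only 0.06 to the error of $Q_W$, where the conflict had left an ambiguity of 0.42. The gain is in the central value and the reliability of $Q_W$. Its quoted total error is almost unchanged, because that is dominated by the APV measurement and by the calculation of $E1_{PV}$, neither of which we have improved. Equation~(\ref{eq:amp}) can be combined with any future calculation of that amplitude. A more precise tune-out wavelength, and coupled-cluster evaluations of $\mathcal C$ and of the Tail, would reduce the error of $\beta$ further.

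\begin{thebibliography}{99}

\bibitem{Bouchiat}
M.-A. Bouchiat and C. Bouchiat, J. Phys. (France) {\bf 35}, 899 (1974); {\bf 36}, 493 (1975).

\bibitem{reviews}
J. Ginges and A. Borschevsky, arXiv:2611.07997; J. Erler and K. S. Kumar, arXiv:2610.04508.

\bibitem{wood}
C. S. Wood {\it et al.}, Science {\bf 275}, 1759 (1997).

\bibitem{sds}
B. K. Sahoo, B. P. Das and H. Spiesberger, Phys. Rev. D {\bf 103}, L111303 (2021).

\bibitem{PDG}
S. Navas {\it et al.} [Particle Data Group], Phys. Rev. D {\bf 110}, 030001 (2024).

\bibitem{MR}
W. J. Marciano and J. L. Rosner, Phys. Rev. Lett. {\bf 65}, 2963 (1990); {\bf 68}, 898(E) (1992).

\bibitem{DLM}
H. Davoudiasl, H. S. Lee and W. J. Marciano, Phys. Rev. D {\bf 92}, 055005 (2015).

\bibitem{FS}
V. V. Flambaum and I. B. Samsonov, arXiv:2602.22466.

\bibitem{GS}
M. Gorchtein and H. Spiesberger, arXiv:2605.17059.

\bibitem{TXD}
H. B. Tran Tan, D. Xiao and A. Derevianko, Phys. Rev. A {\bf 108}, 022808 (2023); arXiv:2306.09573.

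\bibitem{BW}
S. C. Bennett and C. E. Wieman, Phys. Rev. Lett. {\bf 82}, 2484 (1999).

\bibitem{DF}
V. A. Dzuba and V. V. Flambaum, Phys. Rev. A {\bf 62}, 052101 (2000).

\bibitem{cho}
D. Cho, C. S. Wood, S. C. Bennett, J. L. Roberts and C. E. Wieman, Phys. Rev. A {\bf 55}, 1007 (1997).

\bibitem{toh}
G. Toh, A. Damitz, C. E. Tanner, W. R. Johnson and D. S. Elliott, Phys. Rev. Lett. {\bf 123}, 073002 (2019).

\bibitem{TD}
H. B. Tran Tan and A. Derevianko, Phys. Rev. A {\bf 107}, 042809 (2023).

\bibitem{quirk}
J. A. Quirk, A. Jacobsen, A. Damitz, C. E. Tanner and D. S. Elliott, Phys. Rev. Lett. {\bf 132}, 233201 (2024); arXiv:2311.09169.

\bibitem{nist}
A. Kramida, Yu. Ralchenko, J. Reader and NIST ASD Team, {\it NIST Atomic Spectra Database}.

\bibitem{damitz}
A. Damitz, G. Toh, E. Putney, C. E. Tanner and D. S. Elliott, Phys. Rev. A {\bf 99}, 062510 (2019).

\bibitem{toh76}
G. Toh {\it et al.}, Phys. Rev. A {\bf 99}, 032504 (2019).

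\bibitem{fermi}
E. Fermi, Z. Phys. {\bf 59}, 680 (1930).

\bibitem{BP}
C. Bouchiat and C. A. Piketty, J. Phys. (France) {\bf 49}, 1851 (1988).

\bibitem{RFG}
B. M. Roberts, C. J. Fairhall and J. S. M. Ginges, Phys. Rev. A {\bf 107}, 052812 (2023); table numbers refer to arXiv:2211.11134.

\bibitem{ratkata}
A. Ratkata {\it et al.}, Phys. Rev. A {\bf 104}, 052813 (2021); arXiv:2110.00043.

\bibitem{quirk2}
J. A. Quirk, C. E. Tanner and D. S. Elliott, arXiv:2404.05660.

\bibitem{dzuba}
V. A. Dzuba, J. C. Berengut, V. V. Flambaum and B. Roberts, Phys. Rev. Lett. {\bf 109}, 203003 (2012).

\bibitem{porsev}
S. G. Porsev, K. Beloy and A. Derevianko, Phys. Rev. Lett. {\bf 102}, 181601 (2009); Phys. Rev. D {\bf 82}, 036008 (2010).

\bibitem{RG}
B. M. Roberts and J. S. M. Ginges, Phys. Rev. D {\bf 105}, 018301 (2022).

\end{thebibliography}
\end{document}
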